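# The Kerdock Configurations Are Universally Optimal among Regular Spherical Codes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

When $d$ is a power of 4, the group behind the Shor–Sloane packings also produces the Kerdock configuration of $d(d+2)$ points on the unit sphere of $\mathbb R^d$. We show that for large $d$ it minimizes every completely monotonic energy among all distance-invariant arrangements of this size, and among all spherical 5-designs of this size. In particular, long binary Kerdock codes have the least probability of undetected error, on every binary symmetric channel, among distance-invariant codes of their length and size. The same method shows that in high dimensions every spherical design of odd strength whose size is within a factor $1+c$ of the Delsarte–Goethals–Seidel bound is antipodal.

## 1. Introduction

Let $X$ be a finite subset of the unit sphere $S^{d-1}\subset\mathbb R^d$. The *energy* of $X$ for a potential $h$ is
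$$E_h(X)=\sum_{x\ne y\in X}h(x\cdot y).$$
We call $h$ *absolutely monotonic* if it and all its derivatives are nonnegative on $[-1,1)$. Equivalently, $h$ is a completely monotonic function of squared distance. The inverse power laws, the Gaussians and (up to a constant) the logarithmic potential are examples. Following Cohn and Kumar [7], $X$ is *universally optimal* if it minimizes all these energies among sets of its size. Such a set is also an optimal packing. The known infinite families are the polygons, simplices, cross-polytopes and isotropic subspace codes, and linear programming proves optimality for all of them.

Shor and Sloane [13] used the Clifford group to construct packings of half-dimensional subspaces that meet the orthoplex bound of [8]. When $d$ is a power of 4, the same group gives $d/2+1$ mutually unbiased bases of $\mathbb R^d$ [4]. The corresponding lines also meet the orthoplex bound, and are universally optimal in projective space [7]. The $d(d+2)$ unit vectors on these lines form the *Kerdock configuration*.

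On the sphere the question is harder, since a competitor need not be antipodal, and the linear programming bound is not attained. For $d=4$ the configuration is the 24-cell, which is not universally optimal [6]; see also [5]. Cohn, de Laat and Leijenhorst [9] showed by computer, using three-point bounds, that the configuration is an optimal packing for $d=16,64,256,1024$, and that it is universally optimal for $d=16$. We know of no result covering all potentials in any higher dimension.

We shall treat all potentials at once, in all large dimensions, for a wide class of competitors. The class contains every distance-invariant set, and so every group orbit and every spherical embedding of an association scheme. It also contains every 5-design. (Energy bounds under a different restriction, that the inner products avoid an interval, are given in [3].)

This falls short of universal optimality outright, because we have not excluded competitors with a small set of exceptional points. Nor have we computed how large $d$ must be.

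The proof starts with Hermite interpolation, as in [14] and [7]. This shows that a good competitor splits into nearly antipodal pairs. The new step is to compare the pairs with one another, and to show that opening a pair costs more energy than it can save.

The same comparison gives a theorem about designs. Delsarte, Goethals and Seidel [10] proved that a $(2k+1)$-design has at least $2\binom{d+k-1}{k}$ points, and is antipodal if equality holds. Boyvalenkov, Danev and Nikova [2] found nearly antipodal points in somewhat larger designs, and used them to exclude odd cardinalities. We show that antipodality persists exactly, up to a constant factor above the bound.

Section 2 describes the configuration and Section 3 the pairing. The theorems are stated and proved in Section 4.

## 2. The configuration

Throughout, $d$ is large, and
$$s=1/\sqrt d,\qquad N=d(d+2),\qquad V(t)=(t^2-s^2)^2 .$$
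In sums over points $x,y$ we write $t$ for $x\cdot y$. The average of $g(x\cdot y)$ over $y\in S^{d-1}$ is denoted by $\int g$. A set $X$ is a *spherical $\tau$-design* if $\sum_{y\in X}g(u\cdot y)=|X|\int g$ for all unit vectors $u$ and all polynomials $g$ of degree at most $\tau$. The letter $C$ denotes a positive constant that may change from line to line.

The subspaces in [13] are the eigenspaces of $(d-1)(d+2)/2$ symmetric signed permutation matrices. When $d$ is a power of 4, an orthogonal spread divides these matrices into $d/2+1$ commuting families of size $d-1$. The common eigenbases of the families are mutually unbiased, that is, vectors from different bases have inner product $\pm s$ [4].

We use the name Kerdock configuration for any union of $d/2+1$ mutually unbiased orthonormal bases and their negatives. One example consists of the $2d$ signed coordinate vectors together with the $d^2$ words of the binary Kerdock code [12], written with entries $\pm s$.

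The energy of a Kerdock configuration for the potential $g$ is $N\kappa(g)$, where
$$\kappa(g)=g(-1)+2(d-1)g(0)+\tfrac12d^2\bigl(g(s)+g(-s)\bigr).$$
For any set $X$ of $N$ points put
$$\Delta(g)=E_g(X)/N-\kappa(g).$$
Our aim is to show that $\Delta(h)\ge0$.

Checking the powers of $t$ shows that $g(1)+\kappa(g)=N\int g$ when $\deg g\le5$. For such $g$, therefore,
$$\Delta(g)=\frac1N\sum_{x,y\in X}g(t)-N\int g. \tag{1}$$
The Gegenbauer polynomials
$$P_1=t,\quad P_2=t^2-\frac1d,\quad P_3=t^3-\frac{3t}{d+2},\quad P_4=t^4-\frac{6t^2}{d+4}+\frac{3}{(d+2)(d+4)}$$
have $\int P_j=0$, and satisfy $\sum_{x,y}P_j(t)\ge0$ for every finite set [10]. Hence $\Delta(P_j)\ge0$, and also $\Delta(1)=0$. Up to additive constants,
$$(t+s)^2=P_2+2sP_1,\qquad (t+s)^2(t-s)=P_3+sP_2+\Bigl(\frac3{d+2}-\frac1d\Bigr)P_1,$$
$$V=P_4+\Bigl(\frac6{d+4}-\frac2d\Bigr)P_2,\qquad t^4=P_4+\frac6{d+4}P_2 .$$
So for $d\ge8$,
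$$\Delta\ge0\ \text{ on }\ t+s,\ \ (t+s)^2,\ \ (t+s)^2(t-s),\ \ V, \tag{2}$$
and $\Delta(t^4)\le2\Delta(V)$.

By (1), the difference between the tensor $\sum_{y\in X}y^{\otimes4}$ and $N$ times the spherical average of $y^{\otimes4}$ has squared norm $N\Delta(t^4)$. Since $N\int t^4=3$, every unit vector $u$ satisfies
$$\sum_{y\in X}(u\cdot y)^4\le3+\sqrt{2N\Delta(V)}. \tag{3}$$

Finally we recall the standard argument (cf. [4]) that *an antipodal set of $N$ points with inner products in $\{-1,0,\pm s\}$ is a Kerdock configuration.* Choose one point $x$ from each antipodal pair. The $N/2$ matrices $xx^T-I/d$ lie in a space of dimension $N/2-(d/2+1)$. Their Gram matrix is $s^2((d-1)I-A)$, where $A$ is the adjacency matrix of the orthogonality graph.

Thus the largest eigenvalue of $A$ is $d-1$, with multiplicity at least $d/2+1$. By the Perron–Frobenius theorem, at least $d/2+1$ components have this eigenvalue. Each of them has at least $d$ vertices, with equality only if it is complete. There are $d(d/2+1)$ vertices in all, so the components are orthonormal bases.

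## 3. The pairing

We call $y$ a *partner* of $x$ if $x\cdot y\le-0.9$. Two partners of the same point have inner product at least $2(0.9)^2-1=0.62$. So partners are unique in any set with no inner product as large as $0.62$.

Suppose that every point $x\in X$ has a unique partner $x'$, and put $\eta(x)=1+x\cdot x'$. Write the $i$th pair as $m_i\pm\ell_i$, so that $m_i\perp\ell_i$ and $|m_i|^2+|\ell_i|^2=1$. Put
$$\mu_i=|m_i|^2,\qquad M=\sum_i\mu_i=\tfrac14\sum_x\eta(x).$$
Then $X$ is antipodal if and only if $M=0$. We write $\sum'$ for a sum over all $x$ and all $y\ne x,x'$.

For $i\ne j$ let
$$a=\ell_i\cdot\ell_j,\quad b=m_i\cdot m_j,\quad p=\ell_i\cdot m_j,\quad q=m_i\cdot\ell_j,\quad \tau=b^2+p^2+q^2 .$$
The four inner products between the $i$th and $j$th pairs are
$$a+b\pm(p+q),\qquad b-a\pm(p-q). \tag{4}$$
We denote the mean of a function $g$ over these four values by $\langle g\rangle$. Put $w_{ij}=b^2+q^2$, so that $w_{ji}=b^2+p^2$. Then
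$$|b|\le\tfrac12(\mu_i+\mu_j),\qquad \tau\le w_{ij}+w_{ji},\qquad w_{ij}\le\mu_i. \tag{5}$$
The inner products of $m_i$ with the points of the $j$th pair are $b\pm q$. By convexity, for every integer $k\ge1$,
$$\sum_{j\ne i}w_{ij}^k\le\sum_{y\in X}(m_i\cdot y)^{2k}. \tag{6}$$

An odd function of the inner products cancels exactly on an antipodal set. The following lemma limits how negative its sum can become when the pairs are opened.

**Lemma.** *Let $|X|\le2d^2$, and let every point have a unique partner. Suppose that for all $x\in X$ and all unit vectors $u$,*
$$\eta(x)\le\epsilon,\qquad \sum_{y\ne x,x'}V(x\cdot y)\le\epsilon,\qquad \sum_{y\in X}(u\cdot y)^4\le\Theta,$$
*where $\epsilon\ge s^2$, $\Theta\ge1$ and $\epsilon\Theta\le1$. Then, with an absolute constant $C$,*
$${\sum}'\,tV(t)\ \ge\ -C\,\epsilon^{3/4}\,\Theta^{1/4}\sum_x\eta(x).$$

**Proof.** Write
$$tV(t)=\tfrac43s^2H(t)+r(t),\qquad H=t^3-3s^2t,\qquad r=t^5-\tfrac{10}3s^2t^3+5s^4t .$$
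The point of this splitting is that $H$ is almost positive definite, while $r'=5V$.

We have $H=P_3-6t/(d(d+2))$, and $\bigl|\sum_xx\bigr|^2=4\bigl|\sum_im_i\bigr|^2\le2|X|M$. Hence
$$\sum_{x,y}H(t)\ge-12s^4|X|M\ge-24M .$$
The terms with $y=x$ or $y=x'$ contribute $\sum_x\bigl(H(1)-H(1-\eta(x))\bigr)\le12M$. Therefore $\frac43s^2\sum'H\ge-48s^2M$. This is acceptable, since $s^2\le\epsilon\le\epsilon^{3/4}\Theta^{1/4}$.

It remains to bound $\sum'r=4\sum_{i\ne j}\langle r\rangle$. Put $\sigma=p^2+q^2$. Expanding (4) gives
$$\begin{aligned}\langle r\rangle={}&5V(a)\,b+20a(a^2-s^2)pq+10\bigl(a^2-\tfrac13s^2\bigr)(b^3+3b\sigma)\\&+20apq(3b^2+\sigma)+b^5+10b^3\sigma+5b(p^4+6p^2q^2+q^4).\end{aligned}$$
Let $U=\langle V\rangle$. Since $\langle t^2\rangle=a^2+\tau$, the Cauchy–Schwarz inequality gives
$$|a^2-s^2|\le\sqrt U+\tau,\qquad a^2\le s^2+\sqrt U .$$
Consequently
$$|\langle r\rangle|\le C\Bigl(|b|\,(U+s^2\tau+\tau^2)+(s+U^{1/4})(\sqrt U+\tau)\,\tau\Bigr).$$
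Now $|b|,\tau,s^2\le\epsilon$, and $U^{1/4}\tau\le U^{3/4}+\tau^{3/2}$. So
$$|\langle r\rangle|\le C\Bigl(|b|U+\epsilon s^2\tau+sU^{1/2}\tau+U^{3/4}\tau+\epsilon^{1/2}\tau^2\Bigr). \tag{7}$$

For fixed $i$, the hypotheses together with (5) and (6) give
$$\sum_jU\le\epsilon,\qquad\sum_jw_{ij}^2\le\mu_i^2\Theta,\qquad\sum_jw_{ij}^4\le\mu_i^4\Theta,\qquad\sum_jw_{ij}\le s^{-2}\mu_i\Theta^{1/2}.$$
The last of these follows from the second, as there are at most $s^{-4}$ pairs.

Sum (7) over $i\ne j$. Since $U$ is symmetric in $i$ and $j$, by (5) we may replace $|b|$ by $\mu_i$ and $\tau$ by $w_{ij}$, at the cost of a constant factor. By Hölder's inequality, the five terms then contribute at most $CM$ times
$$\epsilon,\qquad \epsilon\Theta^{1/2},\qquad s(\epsilon\Theta)^{1/2},\qquad\epsilon^{3/4}\Theta^{1/4},\qquad\epsilon^{3/2}\Theta,$$
respectively. Each of these is at most $\epsilon^{3/4}\Theta^{1/4}$, because $s^2\le\epsilon$ and $\epsilon\le\epsilon\Theta\le1$. ∎

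## 4. The theorems

The *profile* of a point $x\in X$ is the multiset of its inner products with the other points. The set is *distance-invariant* if all profiles are equal. A point is *standard* if its profile consists of $-1$ once, $0$ exactly $2(d-1)$ times, and otherwise only $\pm s$.

Put $K=d^{1/21}$. We call a set of $N$ points *regular* if the profile of each nonstandard point is shared by at least $N/K$ points. This holds if the set is distance-invariant, or if every orbit of its symmetry group has at least $N/K$ points.

**Theorem 1.** *There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$, and let $X\subset S^{d-1}$ be a set of $d(d+2)$ points that is regular or antipodal. Then*
$$E_h(X)\ge d(d+2)\,\kappa(h)$$
*for every absolutely monotonic $h$. If $h$ is not a polynomial of degree at most $5$, equality holds if and only if $X$ is a Kerdock configuration. In particular the bound is attained when $d$ is a power of $4$.*

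**Proof.** We assume that $\Delta(h)\le0$, and show that $\Delta(h)=0$. A bar denotes an average over $x\in X$.

*(i) Interpolation.* The divided differences of $h$ are nonnegative, and are nondecreasing and convex in each node. Put
$$G(t)=h[-s,-s,s,s,t],\qquad R(t)=h[-1,-s,-s,s,s,t],$$
so that $G(t)=G(-1)+(1+t)R(t)$. By Newton's formula, $h-GV$ is a nonnegative combination of $1$, $t+s$, $(t+s)^2$ and $(t+s)^2(t-s)$. So (2) gives
$$\Delta(h)\ge\Delta(GV)=G(-1)\Delta(V)+\frac1N\sum_{x\ne y}(1+t)R(t)V(t)-2(d-1)s^4R(0). \tag{8}$$
If $R(0)=0$, this already gives $\Delta(h)\ge0$. Assume from now on that $R(0)>0$.

The function $R$ is nondecreasing, whereas
$$(s-t)R(t)=h[-1,-s,-s,s,s]-h[-1,-s,-s,s,t]$$
is nonincreasing. This has two consequences. First, $R(t)\ge\omega(t)R(0)$, where $\omega(t)=1$ for $t\ge0$ and $\omega(t)=s/(s+|t|)$ for $t\le0$. Second, $sR'(0)\le R(0)$, so that
$$0\le G'(0)=R(0)+R'(0)\le2R(0)/s. \tag{9}$$

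Define
$$\Lambda(x)=\sum_{y\ne x}\omega(t)(1+t)V(t).$$
By (2) and (8), $\bar\Lambda\le2s^2$. This bound does not involve $h$.

*(ii) The pairs.* In this step we suppose that $X$ is regular. At a nonstandard point, any nonnegative function of the profile is at most $K$ times its average. A standard point has $\Lambda(x)=2(d-1)s^4$. Hence
$$\Lambda(x)\le2Ks^2\quad\text{for all }x. \tag{10}$$
For large $d$ this excludes inner products of $0.62$ or more, so partners are unique.

Let $v(x)$ be the sum of $V(x\cdot y)$ over the points $y\ne x$ that are not partners of $x$. Let $\rho(x)=V(1)-V(x\cdot x')$ if $x$ has a partner, and $\rho(x)=V(1)$ otherwise. Then
$$0\le\Delta(V)=\bar v-\bar\rho-2(d-1)s^4. \tag{11}$$
Since $\omega(t)(1+t)\ge s/20$ for $t>-0.9$, (10) gives $v(x)\le40Ks$. By (11) and regularity, $\rho(x)\le40K^2s$ for all $x$. This tends to zero, so every point has a partner. Also $V'\ge2$ on $[0.9,1]$, so
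$$\rho(x)\ge2\eta(x). \tag{12}$$

The partner now lets us improve the bound on $v(x)$. Put $\beta=|x+x'|=\sqrt{2\eta(x)}$ and $L=2\beta+4s$. If $y\ne x,x'$ and $t=x\cdot y\le-L$, then
$$t'=x'\cdot y\ge|t|-\beta\ge|t|/2\ge2s .$$
Hence $V(t')\ge\frac9{16}t'^4\ge\frac1{32}V(t)$. These points $y$ therefore contribute at most $32\Lambda(x')$ to $v(x)$. All the other terms of $v(x)$ have $\omega(t)(1+t)\ge s/(10(s+L))$. By (10),
$$v(x)\le CKs\bigl(s+\sqrt{\eta(x)}\bigr). \tag{13}$$

Averaging, and using (11) and (12), we find $2\bar\eta\le\bar v\le CKs(s+\sqrt{\bar\eta})$. It follows that $\bar\eta$, $\bar v$ and $\Delta(V)$ are all at most $CK^2s^2$. By regularity and (13), both $\eta(x)$ and $v(x)$ are at most $CK^3s^2$ for every $x$.

In view of (3), the Lemma applies with $\epsilon=CK^3s^2$ and $\Theta=CK/s$. For these values $\epsilon\Theta=CK^4s\to0$, and
$$\epsilon^{3/4}\Theta^{1/4}=CK^{5/2}s^{5/4}=Cd^{-1/168}s .$$
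We conclude that
$$\frac1N{\sum}'\,tV(t)\ge-Cd^{-1/168}\,s\,\bar\eta. \tag{14}$$

If instead $X$ is antipodal, we take $x'=-x$. Then $\eta=\rho=0$, and both sides of (14) vanish.

*(iii) The comparison.* Subtracting the constant $G(0)$ from $G$ gives
$$\Delta(GV)=G(0)\Delta(V)+\frac1N\sum_{x\ne y}\bigl(G(t)-G(0)\bigr)V(t)+R(0)V(1).$$
The first term is nonnegative. Since $G(t)-G(0)\ge G(-1)-G(0)=-R(0)$, the terms with $y=x'$ and the last term together contribute at least $R(0)\bar\rho\ge2R(0)\bar\eta$.

In the remaining terms write
$$G(t)-G(0)=G'(0)\,t+B(t),$$
where $B\ge0$ by convexity. By (9) and (14), the linear part contributes at least $-Cd^{-1/168}R(0)\bar\eta$, and $C$ is independent of $h$. So for $d\ge d_0$,
$$\Delta(h)\ge R(0)\,\bar\eta+\frac1N{\sum}'\,B(t)V(t)\ge0,$$
as required.

Suppose that equality holds and that $h$ is not a polynomial of degree at most $5$. By Bernstein's theorem $h$ is a power series in $1+t$ with nonnegative coefficients. Hence $R(0)>0$ and $G$ is strictly convex. The last display then forces $\bar\eta=0$, and forces every inner product other than $-1$ to be $0$ or $\pm s$. By Section 2, $X$ is a Kerdock configuration. ∎

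The second theorem needs no regularity hypothesis, because the design property controls each point separately.

**Theorem 2.** *For every $k\ge1$ there is a constant $c>0$ such that, for all sufficiently large $d$, every spherical $(2k+1)$-design in $S^{d-1}$ with at most*
$$(2+c)\binom{d+k-1}{k}$$
*points is antipodal.*

**Proof.** Here constants depend on $k$, but not on $c\le1$. Put $D=\binom{d+k-1}k$.

Let $F$ be the Gegenbauer polynomial $C_k^{(d/2)}$, scaled so that $F(1)=1$, and put $W=F^2$. Then $DF$ is the reproducing kernel for the homogeneous polynomials of degree $k$ on the sphere, so $\int W=1/D$ [10]. The coefficient of $t^{k-2j}$ in $F$ is $O(s^{2j})$. Hence, on $[-1,1]$,
$$F(t)=t^k+O(s^2),\qquad|F'(t)|\le C(|t|+s)^{k-1},\qquad|W'(t)|\le C(|t|+s)^{2k-1}.$$

Let $X$ be the design. For each $x\in X$,
$$0\le\sum_{y\ne x}(1+t)W(t)=\frac{|X|}D-2\le c,\qquad\sum_{y\ne x}W(t)=\frac{|X|}D-1\ge1 .$$
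If $c$ and $s$ are small, the first relation excludes inner products of $0.62$ or more. It also shows that the points other than a partner contribute at most $10c$ to the second sum. So every point has a unique partner. Moreover all other inner products satisfy $|t|\le\gamma$, where $\gamma=(10c+Cs^2)^{1/2k}$.

Now let $r(t)=\int_0^tW$. This polynomial is odd and has degree $2k+1$, so $\sum_{x,y}r(t)=0$. The terms with $y=x$ or $y=x'$ contribute
$$\sum_x\bigl(r(1)-r(1-\eta(x))\bigr)\ge M/C .$$
It is therefore enough to prove that
$$\Bigl|{\sum}'\,r(t)\Bigr|\le C(c+\gamma+s)M, \tag{15}$$
for then $M=0$ once $c$ and $s$ are small enough.

Fix $i\ne j$. Put $U=\langle W\rangle$, and let $A$ be $s$ plus the largest absolute value of the four numbers in (4). Then $|b|\le A\le\gamma+s$, and $|a\pm b|\le A$. Taylor's theorem and the mean value theorem give
$$\langle r\rangle=\tfrac12\bigl(r(a+b)-r(a-b)\bigr)+O(\tau A^{2k-1})=b\,W(\xi)+O(\tau A^{2k-1})$$
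for some $\xi$ between $a-b$ and $a+b$. This $\xi$ is within $C\sqrt\tau$ of the inner product $a+b+p+q$. By the bound on $F'$ we have $W(\xi)\le C(U+\tau A^{2k-2})$. Thus
$$|\langle r\rangle|\le C\bigl(|b|\,U+(\gamma+s)\,\tau A^{2k-2}\bigr). \tag{16}$$

For fixed $i$ we have $\sum_jU\le5c$. Since $|X|\le Cs^{-2k}$ and $\int t^{2k}\le Cs^{2k}$, the design property and (6) give
$$\sum_jA^{2k}\le C,\qquad\sum_jw_{ij}^k\le C\mu_i^k .$$
By Hölder's inequality, $\sum_jw_{ij}A^{2k-2}\le C\mu_i$. Summing (16) over $i\ne j$ and using (5) gives (15). ∎

For $k=1$, the 3-designs of odd size near $5d/2$ constructed by Bajnok [1] show that $c$ cannot exceed $1/2$.

**Corollary.** *Let $d$ be a sufficiently large power of $4$, and let $h$ be absolutely monotonic.*

*(a) The Kerdock configurations minimize $E_h$ among all spherical $5$-designs with $d(d+2)$ points.*

*(b) Among distance-invariant binary codes of length $d$ with $d^2$ words, the Kerdock code minimizes*
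$$\sum_{x\ne y}h\bigl(1-2\delta(x,y)/d\bigr),$$
*where $\delta$ is Hamming distance. In particular it minimizes the probability of undetected error on every binary symmetric channel with error probability less than $1/2$.*

**Proof.** Since $d(d+2)=(2+o(1))\binom{d+1}2$, Theorem 2 shows that the designs in (a) are antipodal. Theorem 1 then applies.

For (b), write the words with entries $\pm s$, and adjoin the $2d$ signed coordinate vectors. The adjoined points are standard, and the $d^2$ words share one profile, so the resulting set is regular. Each word has inner product $s$ with $d$ of the adjoined points and $-s$ with the other $d$. The adjoined points therefore change the energy by an amount that does not depend on the code, and Theorem 1 applies.

If the channel has error probability $\theta$, the probability of undetected error is $d^{-2}\sum_{x\ne y}\theta^{\delta}(1-\theta)^{d-\delta}$. This is a positive multiple of the energy for $h(t)=e^{\lambda t}$, where $\lambda=\frac d2\log\frac{1-\theta}\theta>0$. ∎

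The competitors in (b) include all linear codes, and all binary images of $\mathbb Z_4$-linear codes, the class to which the Kerdock code itself belongs [11].

Two questions remain. Regularity was used only in step (ii) of Theorem 1, to pass from averages to bounds at individual points. Removing it would make the Kerdock configurations a new infinite family of universal optima, and the only infinite family known that linear programming does not explain. Also, our estimates require $d$ to be very large, whereas the case $d=16$ in [9] suggests that the conclusion may hold for every power of 4 except $d=4$.
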